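\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\xx}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\one}{\mathbf 1}
\newcommand{\vv}{\mathbf v}
\DeclareMathOperator{\ord}{ord}

\title{Weierstrass pure gaps on plane curves\\ with several distinguished points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\xx$ be a smooth plane curve of degree $n+1>3$ and genus $g$. Borges and Cunha found the pure gaps at three points of $\xx$ whose tangents cut out $nP_1+P_2$, $nP_2+P_3$, and $nP_3+P_1$. We study any number $m$ of points, in any position, whose tangents are distinct and have contact at least $n-1$. We list the pure gaps at every such triple, hence at every triple of points of the Hermitian curve, and at tangent quadrilaterals and pentagons. This gives the gap sequences at all Hermitian places of degree four and five. For every $m$, we show that the number of pure gaps is asymptotic to $g^m/(2m-1)!!$, and we prove an upper bound that is attained whenever $n$ is prime.
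\end{abstract}

\section{Introduction}

Fix a smooth irreducible projective curve $\xx$ of genus $g$ over an algebraically closed field $\K$, and distinct points $P_1,\dots,P_m\in\xx$. Write $\N$ and $\N_0$ for the positive and the nonnegative integers, and put $D_\alpha=\sum\alpha_iP_i$ for $\alpha\in\Z^m$. The Weierstrass semigroup $H(P_1,\dots,P_m)$ consists of those $\alpha\in\N_0^m$ for which $D_\alpha$ is the pole divisor of a rational function. A tuple $\alpha\in\N_0^m$ is a \emph{pure gap} if $\ell(D_\alpha)=\ell(D_\alpha-P_i)$ for every $i$, and $G_0=G_0(P_1,\dots,P_m)$ denotes the set of pure gaps.

Pure gaps were introduced by Homma and Kim \cite{HK} and by Carvalho and Torres \cite{CT} in order to improve the Goppa bound. On a smooth plane curve of degree $n+1$, the semigroups at pairs of inflection points of multiplicity at least $n-1$ were classified by Kim and Kang \cite{KK}. On the Hermitian curve, Yang and Hu \cite{YH} counted the pure gaps at collinear rational points, Matthews, Skabelund, and Wills \cite{MSW} settled all triples of rational points, and Korchm\'aros and Nagy \cite{KN} solved the degree three case of the problem of finding the gaps at a place of higher degree. Our starting point is the work of Borges and Cunha \cite{BC}. Assuming that three lines cut out the divisors $nP_1+P_2$, $nP_2+P_3$, and $nP_3+P_1$, they listed the pure gaps and proved that
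\begin{equation}\label{BC}
\#G_0(P_1,P_2)=\tfrac13(g-1)g,\qquad \#G_0(P_1,P_2,P_3)=\tfrac1{30}(g-1)g(2g-1).
\end{equation}

Here we drop the restrictions on the number and the position of the points, and we weaken the one on the contact.
\begin{equation}\label{curve}
\fbox{\begin{minipage}{36em}
$\xx$ is a smooth plane curve of degree $n+1>3$. Its tangents $L_1,\dots,L_m$ at $P_1,\dots,P_m$ are distinct, and $L_i$ meets $\xx$ at $P_i$ with multiplicity $e_i\ge n-1$.
\end{minipage}}
\end{equation}
If $m\ge3$ and each $L_i$ cuts out $nP_i+P_{i+1}$, with indices modulo $m$, we speak of a \emph{tangent $m$-gon}. Thus \cite{BC} treats tangent triangles. Let $\cH:X^{q+1}+Y^{q+1}+Z^{q+1}=0$ be the Hermitian curve, where $q>2$ is a power of $p=\operatorname{char}\K$. Its tangent at $P$ cuts out $qP+\Phi(P)$, where $\Phi$ is the $\F_{q^2}$-Frobenius map. So \emph{every} tuple of distinct points of $\cH$ satisfies \eqref{curve}, and every place of degree $m\ge3$ of $\F_{q^2}(\cH)$ is a tangent $m$-gon.

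Put $I=\{1,\dots,m\}$ and $\one=(1,\dots,1)$. For $c\in\Z^m$ and $A\subseteq I$, put $c(A)=\sum_{i\in A}c_i$ and $|c|=c(I)$. We write $j\to i$, and call this an \emph{incidence}, if $j\ne i$ and $P_i\in L_j$. Let $\vv_j\in\N_0^m$ have $i$-th entry $e_j$ if $i=j$, entry $1$ if $j\to i$, and entry $0$ otherwise. Let $S_k$ be the space of ternary forms of degree $k$, with $S_k=0$ for $k<0$, and let $\ord_i(h)\in\N_0\cup\{\infty\}$ be the order at $P_i$ of the restriction of a form $h$ to $L_i$. Define
\[
W_k(c)=\{h\in S_k:\ord_i(h)\ge c_i\text{ for all }i\},\qquad
B_k=\{c\in\Z^m:\dim W_k(c-\one)-\dim W_k(c)=m\}.
\]
The set $B_k$ lies in $\{1,\dots,k+1\}^m$. It depends on the points and the lines, but not on $n$ or $\xx$. Our main results are the following.

\begin{theorem}\label{main}
Assume \eqref{curve}. Then $G_0(P_1,\dots,P_m)$ is the disjoint union of the sets
\[
a_1\vv_1+\dots+a_m\vv_m+B_{n-2-|a|},\qquad a\in\N_0^m,\quad |a|\le n-2.
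\]
In particular, $\#G_0=\sum_{k=0}^{n-2}\binom{n+m-k-3}{m-1}\#B_k$.
\end{theorem}

To a triple without incidences we attach $\tau\in\N\cup\{\infty\}$. If the tangents are not concurrent, we identify them with linear forms and let $\tau$ be the multiplicative order of
\begin{equation}\label{ratio}
-\frac{L_1(P_2)\,L_2(P_3)\,L_3(P_1)}{L_2(P_1)\,L_3(P_2)\,L_1(P_3)}.
\end{equation}
If they are concurrent, then $\tau=1$ for collinear points; otherwise $\tau=p$ in characteristic $p>0$, and $\tau=\infty$ in characteristic zero. The symbol $[\tau\mid k]$ is $1$ if $\tau$ is finite and divides $k$, and is $0$ otherwise.

\begin{theorem}\label{triples}
Assume \eqref{curve} with $m=3$. After renumbering, the incidences are those of one row below. We have $B_0=\emptyset$, and for $k\ge1$ the set $B_k$ consists of the $c\in\{1,\dots,k+1\}^3$ satisfying the conditions of that row.
\[
\renewcommand{\arraystretch}{1.3}
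\begin{array}{|c|l|l|l|}
\hline
&\text{incidences}&\text{conditions}&\#B_k\\ \hline
\mathrm{(a)}&\text{none}&c_i+c_j\le2k+1\ (i\ne j),\ \ |c|\le3k,&k^3+3k^2-3-[\tau\mid k]\\
&&c\ne(k,k,k)\text{ if }\tau\mid k&\\ \hline
\mathrm{(b)}&1\to2&c_1\le k,\ \ c_1+c_3\le2k,&k^3+2k^2-k-1\\
&&c_2+c_3\le2k+1,\ \ |c|\le3k&\\ \hline
\mathrm{(c)}&1\to2\to3&c_1,c_2\le k,\ \ c_1+c_3\le2k&k^3+k^2-k\\ \hline
\mathrm{(d)}&1\to3,\ 2\to3&c_1,c_2\le k,\ \ c_3=1\text{ if }c_1=c_2=k&k^3+k^2-k\\ \hline
\mathrm{(e)}&1\to2,\ 1\to3&c_1\le k-1,\ \ c_2+c_3\le2k+1&k^3+k^2-2k\\ \hline
\mathrm{(f)}&1\to2\to3\to1&c_1,c_2,c_3\le k&k^3\\ \hline
\end{array}
\]
With $\gamma=g(g-1)/30$, the number of pure gaps is
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ll}
\gamma(n^2+5n-4)-3\binom n3-\sum_{k=1}^{n-2}[\tau\mid k]\binom{n-k}2&\text{in case }\mathrm{(a)},\\
\gamma(n^2+3n-8)-\binom n3&\text{in case }\mathrm{(b)},\\
\gamma(n^2+n-7)&\text{in cases }\mathrm{(c)}\text{ and }\mathrm{(d)},\\
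\gamma(n^2+n-12)&\text{in case }\mathrm{(e)},\\
\gamma(n^2-n-1)&\text{in case }\mathrm{(f)}.
\end{array}
\]
\end{theorem}

Case (f) with $e_1=e_2=e_3=n$ recovers the list and the count in \cite[Theorem 1.2]{BC}. The rational triples of \cite{MSW}, where the order of a root of unity already appears as an invariant, fall under case (a). We also compute $\ell(D)$ for every effective divisor $D$ supported on the triple, and this determines $H(P_1,P_2,P_3)$.

To a tangent pentagon we attach the multiplicative order $\tau$ of
\begin{equation}\label{rho}
\rho=\prod_{i=1}^5\frac{L_{i-2}(R_i)}{L_i(R_i)},\qquad\text{where } R_i=L_{i-1}\cap L_{i+1}.
\end{equation}

\begin{theorem}\label{polygons}
Let $(P_1,\dots,P_m)$ be a tangent $m$-gon. For $A\subseteq I$, let $\nu(A)$ be the number of pairs $\{i,j\}\subseteq A$ of distinct indices that are not consecutive modulo $m$.
\begin{enumerate}[\rm(1)]
\item Let $m=4$. Then $B_0=\emptyset$. For $k\ge1$, the set $B_k$ consists of the $(k^2-1)^2$ tuples $c\in\{1,\dots,k\}^4$ with $c_1+c_3<2k$ and $c_2+c_4<2k$.
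\item Let $m=5$. Then $\tau$ divides $n-1$, $B_0=B_1=\emptyset$, and $B_2=\{c\in\N^5:|c|\le6\}$. For $k\ge3$, the set $B_k$ consists of the $c\in\N^5$ with
\[
c(A)\le k\,\#A-\nu(A)\quad\text{for all }A\subseteq I,
\]
except that $(k-1)\one$ is omitted if $\tau\mid k-2$. It has $k^5-5k^3+5k-1-[\tau\mid k-2]$ elements.
\end{enumerate}
\end{theorem}

So the degree alone determines the pure gaps at a tangent quadrilateral, as it does for a triangle. For pentagons this fails; see Remark \ref{exist}. The gap sequences at Hermitian places of degree four and five are given in Corollary \ref{places}.

For arbitrary $m$, let
\[
\Pi_k=\{c\in\N^m:\ c(A)\le\dim S_k-\dim S_{k-\#A}\ \text{ for all }A\subseteq I\}.
\]

\begin{theorem}\label{bound}
Assume \eqref{curve}. Then
\begin{equation}\label{upper}
\#G_0(P_1,\dots,P_m)\le\sum_{k=0}^{n-2}\binom{n+m-k-3}{m-1}\#\Pi_k,
\end{equation}
and, with an implied constant depending only on $m$,
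\[
\#G_0(P_1,\dots,P_m)=\frac{g^m}{1\cdot3\cdot5\cdots(2m-1)}+O(g^{m-1/2}).
\]
If $q=p$, or if $m\le p+2$, then $m$ general points of $\cH$ have $B_k=\Pi_k$ for $0\le k\le q-2$, and equality holds in \eqref{upper}.
\end{theorem}

This explains the leading terms $g^2/3$ and $g^3/15$ in \eqref{BC}, and shows that \eqref{upper} is sharp for every $m$ when $n$ is prime. We do not know whether the last assertion holds when $q>p$ and $m>p+2$, and we have no closed description of $B_k$ for tangent $m$-gons with $m\ge6$. The bound $e_i\ge n-1$ cannot be lowered to $n-2$: at a noninflection point of a quintic, the gaps depend on the contact with the osculating conic.

Section \ref{sec2} recalls the results we use, and Section \ref{sec3} proves Theorem \ref{main} and a duality lemma. Theorems \ref{triples}, \ref{polygons}, and \ref{bound} are proved in Sections \ref{sec4}, \ref{sec5}, and \ref{sec6}. Section \ref{sec7} records the consequences for Goppa codes.

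\section{Preliminaries}\label{sec2}

Tuples are compared coordinatewise. The first two results are due to Carvalho and Torres.

\begin{theorem}[\cite{CT}]\label{CT1}
A tuple $\alpha\in\N_0^m$ is a pure gap if and only if $\ell(D_\alpha)=\ell(D_{\alpha-\one})$. In that case $\alpha\ge\one$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.4]{CT}}]\label{CT2}
Let $\xx$ be defined over a finite field, let $P_1,\dots,P_m$ be rational, and let $D$ be a sum of other distinct rational points. Suppose that $\alpha\le\beta$ and that every tuple between $\alpha$ and $\beta$, these included, is a pure gap. For $F=D_{\alpha+\beta-\one}$, the differential Goppa code $C_\Omega(D,F)$ has minimum distance at least $\deg F-(2g-2)+|\beta-\alpha+\one|$.
\end{theorem}

The \emph{orders} of a linear series are the multiplicities of its members at a general point of the curve. We need a special case of the $p$-adic criterion of St\"ohr and Voloch.

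\begin{theorem}[{\cite[Corollary 1.9]{SV}}]\label{padic}
In characteristic $p$, if $t$ is an order of a linear series and $p\nmid t$, then $t-1$ is an order too.
\end{theorem}

Finally, let $Y$ be a reduced plane curve of degree $s$. Then $S_k\to H^0(\cO_Y(k))$ is onto, and $\chi(\cO_Y(k))=sk+\chi(\cO_Y)$. The dualizing sheaf of $Y$ is $\cO_Y(s-3)$, which has $\binom{s-1}2$ independent sections. By Serre duality, $H^1(\mathcal F)$ is dual to $\operatorname{Hom}(\mathcal F,\cO_Y(s-3))$ for every coherent sheaf $\mathcal F$ on $Y$.

\section{Curves with a special $m$-tuple $(P_1,\dots,P_m)$}\label{sec3}

From now on we assume \eqref{curve}. For a form $h$, let $v_i(h)$ be its intersection multiplicity with $\xx$ at $P_i$, so that $\vv_j=(v_1(L_j),\dots,v_m(L_j))$. For Hermitian places of degree three, the following observation appears in \cite{KN}.

\begin{lemma}\label{local}
If $k\le n-2$ and $h\in S_k$ is not divisible by $L_i$, then $v_i(h)=\ord_i(h)\le k<e_i$.
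\end{lemma}

\begin{proof}
Take affine coordinates centered at $P_i$ in which $L_i$ is $y=0$. Then $v_i(x)=1$ and $v_i(y)=e_i>k$. Moreover $h(x,y)\equiv h(x,0)\pmod y$, and $h(x,0)$ is a nonzero polynomial of degree at most $k$.
\end{proof}

\begin{theorem}\label{RR}
Let $\alpha_i=a_ie_i+r_i$, with $a_i\ge0$ and $0\le r_i\le e_i$. Put $k=n-2-|a|$ and $c=\alpha-\sum_ja_j\vv_j$. Then
\[
\ell(D_\alpha)=|\alpha|+1-g+\dim W_k(c).
\]
\end{theorem}

\begin{proof}
The canonical series is cut out by $S_{n-2}$. So the index of speciality of $D_\alpha$ is the dimension of the space of $f\in S_{n-2}$ with $v_i(f)\ge\alpha_i$ for all $i$. If $L_i^t$ exactly divides $f$, then $v_i(f)<(t+1)e_i$ by Lemma \ref{local}. Hence these forms are the products $h\prod_jL_j^{a_j}$, where $h\in S_k$ and $v_i(h)\ge c_i$ for all $i$.

The conditions $v_i(h)\ge c_i$ and $\ord_i(h)\ge c_i$ are equivalent. Indeed, both hold if $L_i\mid h$, because $c_i\le r_i\le e_i$, and otherwise Lemma \ref{local} applies. The Riemann--Roch theorem completes the proof.
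\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Each $\alpha\ge\one$ has a unique expression $\alpha_i=a_ie_i+r_i$ with $1\le r_i\le e_i$. Theorem \ref{RR} applies to $\alpha$ and to $\alpha-\one$ with the same $a$. By Theorem \ref{CT1}, $\alpha$ is a pure gap if and only if $c\in B_k$, and this forces $k\ge0$.

Conversely, take $a\in\N_0^m$ and $c\in B_k$, where $k=n-2-|a|$, and put $\alpha=\sum a_j\vv_j+c$. Then $\alpha_i-a_ie_i=c_i+\sum_{j\to i}a_j$ lies between $1$ and $k+1+|a|=n-1\le e_i$. So $a$ is the tuple attached to $\alpha$ above. Therefore $\alpha$ is a pure gap, and the union is disjoint. Counting the $a$ with $|a|=n-2-k$ gives the formula for $\#G_0$.
\end{proof}

Negative entries of $c$ can be replaced by $0$ without changing $W_k(c)$, so let $c\in\N_0^m$. We call $c$ \emph{free} in degree $k$ if $\dim W_k(c)=\dim S_k-|c|$. If $c$ is free, then so is every $b$ with $0\le b\le c$. In particular, every free $c\ge\one$ lies in $B_k$.

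Let $Z$ be the union over $i$ of the subschemes of $L_i$ of length $c_i$ supported at $P_i$. For $A\subseteq I$, put $L_A=\prod_{i\in A}L_i$, let $Y_A$ be the curve $L_A=0$, and let $\cI_A\subseteq\cO_{Y_A}$ be the ideal sheaf of $Z\cap Y_A$. With $d_j(A)=\#\{i\in A:i\to j\}$, the length of $Z\cap Y_A$ is
\[
z(A)=c(A)+\sum_{j\notin A}\min\{c_j,d_j(A)\}.
\]
Define $c^A$ by $c_j^A=0$ for $j\in A$ and $c_j^A=\max\{0,c_j-d_j(A)\}$ for $j\notin A$, so that $|c^A|=|c|-z(A)$. The multiples of $L_A$ in $W_k(c)$ form the space $L_AW_{k-\#A}(c^A)$. Hence
\begin{equation}\label{easy}
\dim W_k(c)\ge\dim S_{k-\#A}-|c|+z(A).
\end{equation}

The passage to a subcurve in the next proof is the ``automatic adjunction'' of Catanese, Franciosi, Hulek, and Reid \cite{CFHR}.

\begin{lemma}\label{dual}
Suppose that $c\in\N_0^m$ is not free in degree $k\ge0$. Then there are a nonempty set $A\subseteq\{i:c_i>0\}$, of size $s$, and an injective homomorphism
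\[
\sigma:\cI_A(k)\longrightarrow\cO_{Y_A}(s-3).
\]
Its cokernel has length $z(A)-s(k+3-s)$, and is nonzero at each $P_j$ with $j\in A$ and $d_j(A)>0$.
\end{lemma}

\begin{proof}
Let $T=\{i:c_i>0\}$, and let $\mathcal J$ be the ideal sheaf of $Z$ in $\mathbb P^2$. By hypothesis $H^1(\mathcal J(k))\ne0$. Since $Z\subset Y_T$, we have an exact sequence
\[
0\to\cO_{\mathbb P^2}(k-\#T)\to\mathcal J(k)\to\cI_T(k)\to0,
\]
which shows that $H^1(\cI_T(k))\ne0$. Duality gives a nonzero map $\cI_T(k)\to\cO_{Y_T}(\#T-3)$.

Let $A$ index the lines at whose generic point this map is nonzero. The image vanishes on the other lines, so it lies in the subsheaf of multiples of $L_{T\setminus A}$, which is isomorphic to $\cO_{Y_A}(s-3)$. This sheaf has no nonzero local section of finite support, and the kernel of the surjection $\cI_T\to\cI_A$ is supported on $Y_{T\setminus A}$. So the map factors through $\cI_A(k)$. The resulting map $\sigma$ is injective, since it is so at each generic point and $\cI_A$ is torsion free. Euler characteristics give the length of its cokernel.

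Let $j\in A$ and $d_j(A)>0$. In suitable coordinates at $P_j$ we have $\mathcal J=(x^{c_j},y)$, and $L_A$ is $y$ times an element of the maximal ideal. Hence the stalk of $\cI_A$ at $P_j$ still needs two generators, and $\sigma$ is not an isomorphism there.
\end{proof}

\begin{lemma}\label{purefree}
Suppose that $m\le4$, or that the points form a tangent pentagon. Then $B_k$ is the set of $c\ge\one$ that are free in degree $k$.
\end{lemma}

\begin{proof}
Let $c\in B_k$ and $b=c-\one$. It suffices to show that $b$ is free. If it is not, apply Lemma \ref{dual} to $b$. As $c\in B_k$, there are forms $h_j\in W_k(b)$ with $\ord_j(h_j)=b_j$ and $\ord_i(h_j)>b_i$ for $i\ne j$. Those with $j\in A$ restrict to linearly independent sections of $\cI_A(k)$. Applying $\sigma$, we get $s\le\binom{s-1}2$, and so $s\ge5$.

This leaves the pentagon, with $A=I$. There $\sigma$ is not surjective at any vertex, so the $\sigma(h_j)$ are five independent conics through all the vertices. But the conics through two distinct points form a space of dimension four.
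\end{proof}

\section{Pure gaps of $\xx$ at $(P_1,P_2,P_3)$}\label{sec4}

Throughout this section $m=3$. The first lemma is a form of the classical theorems of Menelaus and Carnot.

\begin{lemma}\label{carnot}
If there are no incidences and $k\ge1$, then $\dim W_k(k,k,k)=\dim S_{k-3}+[\tau\mid k]$.
\end{lemma}

\begin{proof}
Let $\lambda_i$ be a nonzero linear form on $L_i$ vanishing at $P_i$. Then $W_k(k,k,k)/L_IS_{k-3}$ is the space of $\kappa\in\K^3$ for which the $\kappa_i\lambda_i^k$ glue to a section of $\cO_{Y_I}(k)$.

If the lines are not concurrent, take $\lambda_1=L_3(P_1)L_2-L_2(P_1)L_3$ and its cyclic shifts. Gluing at $L_1\cap L_2$ means $\kappa_1(-L_2(P_1))^k=\kappa_2L_1(P_2)^k$, and similarly at the other two nodes. These equations have a one-dimensional space of solutions if the $k$-th power of \eqref{ratio} is $1$, and only the zero solution otherwise.

If the lines are concurrent, place the common point at the origin and parametrize $L_i$ by $t\mapsto tw_i$, where $w_1+w_2+w_3=0$. Three functions glue at the origin exactly when their values there agree and their derivatives there sum to zero. We may take $\lambda_i=1+\theta_it$, so a nonzero solution requires $\kappa_1=\kappa_2=\kappa_3$ and exists exactly when $k(\theta_1+\theta_2+\theta_3)=0$. The case $k=1$ shows that $\theta_1+\theta_2+\theta_3=0$ if and only if the points are collinear.
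\end{proof}

Together with Theorem \ref{RR}, the next result gives $\ell(D_\alpha)$ for all $\alpha\in\N_0^3$.

\begin{theorem}\label{dim3}
For $k\in\Z$ and $c\in\N_0^3$,
\[
\dim W_k(c)=\varepsilon+\max_{A\subseteq I}\bigl(\dim S_{k-\#A}-|c|+z(A)\bigr),
\]
where $\varepsilon=1$ if there are no incidences, $k\ge1$, $c=(k,k,k)$, and $\tau\mid k$, and $\varepsilon=0$ otherwise.
\end{theorem}

\begin{proof}
If $\varepsilon=1$, the terms with $\#A\in\{0,3\}$ equal $\dim S_{k-3}$ and the others equal $\dim S_{k-3}-1$, so Lemma \ref{carnot} gives the result.

Let $\varepsilon=0$. By \eqref{easy}, it suffices to find a subset $A$ of the support of $c$ with $\dim W_k(c)=\dim S_{k-\#A}-|c^A|$. We use induction on the size of the support. If $k<0$, take the whole support, and if $c$ is free, take $A=\emptyset$. Otherwise, let $A$ and $\sigma$ be as in Lemma \ref{dual}.

We claim that $H^0(\cI_A(k))=0$. This is clear if $s\le2$. If $s=3$, a nonzero section maps to a nonzero constant, so $\sigma$ is an isomorphism. Then there are no incidences by Lemma \ref{dual}, comparing degrees on each line gives $c=(k,k,k)$, and Lemma \ref{carnot} gives $\tau\mid k$. This contradicts $\varepsilon=0$.

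By the claim, $W_k(c)=L_AW_{k-s}(c^A)$. The tuple $c^A$ has smaller support, so it has $\varepsilon=0$, and induction provides a set $T$ for it. This set is disjoint from $A$, and $(c^A)^T=c^{A\cup T}$. Hence $A\cup T$ works for $c$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{triples}}]
Two distinct lines share only one point. So the patterns $i\to j\to i$ and $i\to j\to l$, $i\to l$ do not occur, which leaves the six cases listed. Clearly $B_0=\emptyset$. For $k\ge1$, Lemma \ref{purefree} and Theorem \ref{dim3} show that $c\ge\one$ lies in $B_k$ if and only if $\varepsilon=0$ and
\[
z(\{i\})\le k+1,\qquad z(\{i,j\})\le2k+1,\qquad |c|\le3k.
\]
Omitting the redundant inequalities gives the conditions in the table.

In case (a), put $u=(k+1)\one-c\in\{0,\dots,k\}^3$. We must discard the $3k+1$ tuples with at least two zeros, the three permutations of $(0,1,1)$, and also $\one$ if $\tau\mid k$. In case (b), put $u=(k,k+1,k+1)-c$, which takes $k(k+1)^2$ values. We must discard the $2k$ tuples with $u_3=u_1u_2=0$, and also $(0,0,1)$. In cases (c), (d), (e), and (f), the counts are $k(k(k+1)-1)$, $(k^2-1)(k+1)+1$, $(k-1)((k+1)^2-1)$, and $k^3$.

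Finally, $\sum_{k=1}^{n-2}\binom{n-k}2\binom kj=\binom{n+1}{j+3}$ for $j\ge1$, and $\binom{n+1}4=5\gamma$. Hence $\sum_{k=1}^{n-2}\binom{n-k}2k^j$ equals
\[
\tbinom n3,\qquad 5\gamma,\qquad (2n-1)\gamma,\qquad (n^2-n-1)\gamma
\]
for $j=0,1,2,3$. Theorem \ref{main} now gives the values of $\#G_0$.
\end{proof}

\section{Pure gaps of $\xx$ at tangent quadrilaterals and pentagons}\label{sec5}

Let $(P_1,\dots,P_m)$ be a tangent $m$-gon with $m\in\{4,5\}$. The vertex $P_i$ lies on $L_{i-1}$ and $L_i$ only. Among any three sides two are consecutive, so no three sides are concurrent. In particular, \eqref{rho} is a well-defined element of $\K^*$.

\begin{lemma}\label{penta}
Let $m=5$ and $k\ge2$. Then $\dim W_k((k-1)\one)=\dim S_{k-5}+[\tau\mid k-2]$, and $\tau$ divides $n-1$.
\end{lemma}

\begin{proof}
A form lies in $W_k((k-1)\one)$ exactly when its restriction to each $L_i$ is $\kappa_iL_{i-1}^{k-1}L_{i+1}$ for some $\kappa_i\in\K$. These restrictions vanish at the vertices. So they glue if and only if they agree at the remaining nodes $R_i$, that is,
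\[
\kappa_{i-1}L_{i-2}(R_i)^{k-1}L_i(R_i)=\kappa_{i+1}L_i(R_i)^{k-1}L_{i+2}(R_i),\qquad i=1,\dots,5.
\]
Put $\rho'=\prod_iL_{i+2}(R_i)/L_i(R_i)$. The space of solutions has dimension one if $\rho^{k-1}=\rho'$, and is zero otherwise. A conic through the five vertices gives a nonzero solution for $k=2$, so $\rho'=\rho$. The equation of $\xx$ gives one for $k=n+1$, so $\rho^{n-1}=1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{polygons}}]
By Lemma \ref{purefree}, we must find the free tuples $c\ge\one$. There are none for $k\le1$.

Let $m=5$ and $k=2$. A free tuple has $|c|\le6$. A nonzero conic in $W_2(2,1,1,1,1)$ would be the product of $L_1$ and a line through $P_3,P_4,P_5$, and there is no such line. So $(2,1,1,1,1)$, its cyclic shifts, and $\one$ are free.

Now let $k\ge m-2$, and put $u=k\one-c$. If $A$ has $s$ elements, it contains $t=\binom s2-\nu(A)$ consecutive pairs, and
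\[
z(A)=c(A)+s-t,\qquad \dim S_k-\dim S_{k-s}=s(k+1)-\tbinom s2.
\]
By \eqref{easy}, a free tuple therefore satisfies
\begin{equation}\label{hall}
u(A)\ge\nu(A)\quad\text{for all }A\subseteq I.
\end{equation}
These are equivalent to the inequalities in the statement.

Conversely, suppose that \eqref{hall} holds and that $c$ is not free. The cokernel in Lemma \ref{dual} has length $t+2\nu(A)-s-u(A)$, and it is nonzero at $t$ vertices. Hence
\[
\nu(A)\le u(A)\le2\nu(A)-s,
\]
and so $\nu(A)\ge s$. The nonconsecutive pairs form two disjoint edges if $m=4$, and a $5$-cycle if $m=5$. Therefore $m=5$, $A=I$, $|u|=5$, and the cokernel has length five. Thus $\sigma$ identifies $\cI_I(k)$ with the ideal sheaf of the five vertices twisted by $\cO(2)$. Modulo torsion, the restrictions of these two sheaves to $L_i$ have degrees $k-c_i-1$ and $0$, so $c=(k-1)\one$. For this tuple $|c|=\dim S_k-\dim S_{k-5}$, so Lemma \ref{penta} shows that it fails to be free exactly when $\tau\mid k-2$.

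The count is immediate for $m=4$. For $m=5$, read $u\in\{0,\dots,k-1\}^5$ as a cyclic word along the $5$-cycle. Condition \eqref{hall} says that the sum of the $u_i-1$ is at least $-1$ on each proper arc, and at least $0$ on the whole cycle. Equivalently, once the $1$'s are erased, each $0$ is followed by an entry greater than $1$. Record at each position whether the latest entry other than $1$ was positive or zero. This identifies the admissible words with the closed walks of length five in the directed graph with adjacency matrix
\[
M=\begin{pmatrix}k-1&1\\k-2&1\end{pmatrix},
\]
except that the word $\one$ gives two walks. As $M$ has trace $k$ and determinant $1$, there are $\operatorname{tr}M^5-1=k^5-5k^3+5k-1$ words.
\end{proof}

A positive integer $w$ is a \emph{gap} at a place $P$ if $\ell(wP)=\ell((w-1)P)$. The following extends \cite[Theorem 3.1]{KN}, which treats degree three.

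\begin{corollary}\label{places}
Let $P$ be a place of $\F_{q^2}(\cH)$ of degree $m\in\{4,5\}$. The gaps at $P$ are the integers
\[
a(q+1)+t,\qquad a\ge0,\quad1\le t\le q-3-ma,
\]
except, when $m=5$, those with $t=q-3-5a\ge2$ and $t\equiv1\pmod\tau$. Here $\tau$ is the divisor of $q-1$ attached to the pentagon $P$.
\end{corollary}

\begin{proof}
Extending the constant field preserves dimensions, so $w$ is a gap if and only if $w\one$ is a pure gap at the points over $P$. The tuple attached to $w\one$ in the proof of Theorem \ref{main} has all its entries equal, say to $a$. So the condition is $w=a(q+1)+t$ with $t\one\in B_{q-2-ma}$, and Theorem \ref{polygons} applies.
\end{proof}

\begin{remark}\label{exist}
In characteristic zero and for $n\ge4$, every divisor $\tau$ of $n-1$ occurs. Indeed, the lines $X$, $Y$, $Z$, $X+Y+Z$, $aX+bY+Z$ have
\[
\rho=\frac{ab(1-a)}{(b-a)(1-b)},
\]
and this takes every value in $\K^*$ as $a\ne b$ range over $\K\setminus\{0,1\}$. If $\rho^{n-1}=1$, the gluing equations in Lemma \ref{penta} give a form $F_0$ of degree $n+1$ cutting out $nP_i+P_{i+1}$ on each $L_i$. For $G\in S_{n-4}$, the curve $F_0+L_IG=0$ meets $Y_I$ only at the vertices, and it is smooth at $P_i$ because it meets $L_{i-1}$ there with multiplicity one. For general $G$ it is smooth elsewhere by Bertini's theorem. If $n\ge6$, every proper divisor of $n-1$ is at most $n-4$, so distinct divisors give distinct sets of pure gaps.
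\end{remark}

\section{Pure gaps of $\xx$ at $(P_1,\dots,P_m)$}\label{sec6}

We start with a lower and an upper bound for $\#B_k$. Put $d_i=d_i(I)$.

\begin{lemma}\label{box}
If $d_i<c_i\le d_i+k+2-m$ for all $i$, then $c\in B_k$.
\end{lemma}

\begin{proof}
Choose $f_i\in S_{k+1-m}$ with $\ord_i(f_i)=c_i-1-d_i$. Then $h_i=f_iL_{I\setminus\{i\}}$ has $\ord_i(h_i)=c_i-1$, and $\ord_j(h_i)=\infty$ for $j\ne i$. So $h_1,\dots,h_m$ lie in $W_k(c-\one)$ and are independent modulo $W_k(c)$.
\end{proof}

\begin{lemma}\label{flags}
Let $V$ be a finite-dimensional $\K$-vector space. For $i\in I$, let $V=F_i^0\supseteq F_i^1\supseteq\cdots$ be a chain of subspaces with steps of codimension at most one, and with smallest member $K_i$. Put $F(c)=\bigcap_iF_i^{c_i}$ and $K_A=\bigcap_{i\in A}K_i$, with $K_\emptyset=V$. Call $c\in\N^m$ \emph{pure} if $\dim F(c-\one)-\dim F(c)=m$. Then the number of pure tuples is at most
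\[
\#\{c\in\N^m:\ c(A)\le\dim V-\dim K_A\text{ for all }A\subseteq I\}.
\]
\end{lemma}

\begin{proof}
Fix $j$. Replace the $j$-th chain by a general complete flag descending from $V$ to $K_j$, continued constantly. Since $\K$ is infinite, the new chain can be chosen so that
\begin{equation}\label{general}
\dim(T\cap F_j^t)=\max\{\dim T-t,\ \dim(T\cap K_j)\}
\end{equation}
for all $t$ and for each of the finitely many intersections $T$ of members of the other chains.

We claim that this does not decrease the number of pure tuples. Fix $c_i\ge1$ for $i\ne j$, and put
\[
U'=\bigcap_{i\ne j}F_i^{c_i-1},\qquad U=\bigcap_{i\ne j}F_i^{c_i},\qquad r=\dim U/(U\cap K_j).
\]
If $c$ is pure for the old chains, the inclusions $U'\cap F_j^{c_j-1}\supseteq U\cap F_j^{c_j-1}\supseteq U\cap F_j^{c_j}$ have codimensions $m-1$ and $1$. The first forces $\dim U'/U=m-1$, and the second leaves at most $r$ values of $c_j$. On the other hand, $\dim U'/(U'\cap K_j)\ge r$. So if $\dim U'/U=m-1$, then \eqref{general} shows that each of $c_j=1,\dots,r$ gives a pure tuple for the new chains. This proves the claim.

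Make the replacement for $j=1,\dots,m$ in turn. For the final chains, \eqref{general} holds whenever $T=F_1^{c_1}\cap\dots\cap F_{j-1}^{c_{j-1}}\cap K_A$ with $A\subseteq\{j+1,\dots,m\}$, because the later replacements do not change these subspaces. Applying it for $j=m,\dots,1$ gives
\begin{equation}\label{rank}
\dim F(c)=\max_{A\subseteq I}\bigl(\dim K_A-c(I\setminus A)\bigr)\qquad(c\in\N_0^m).
\end{equation}
Let $c$ be pure, and let $A$ attain the maximum for $c-\one$. Then $m=\dim F(c-\one)-\dim F(c)\le m-\#A$, so $A=\emptyset$ and $\dim F(c)=\dim V-|c|$. Comparing with \eqref{rank} gives the required inequalities.
\end{proof}

\begin{remark}
The lemma applies to any $m$ points of any curve, with $V$ the space of regular differentials filtered by the orders at the $P_i$. It gives $\#G_0(P_1,\dots,P_m)\le\binom gm$. For $m=2$ this bound follows from \cite[Theorem 2.1]{HK}.
\end{remark}

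We now turn to the Hermitian curve. The numbers $\dim W_k(c)$ are upper semicontinuous functions of the tuple of distinct points, and only finitely many different functions arise for $k\le q-2$. We call a tuple \emph{general} if it has no incidences and all these functions take their least values. Such tuples form a dense open subset of $\cH^m$.

Interpolation on generic unions of collinear jets was studied by Eastwood \cite{E} and by Alexander and Hirschowitz \cite{AH}, and the idea of letting two jets collide goes back to \cite{E}. Our jets are tied to $\cH$, so they are not generic and a separate argument is needed.

\begin{lemma}\label{collision}
Let $P_1,\dots,P_m\in\cH$ be general, and let $\max\{0,m-2\}\le k\le q-2$. Put $c_i^*=k+1-\lfloor\frac{m-1}2\rfloor$ for odd $i$, and $c_i^*=k+1-\lceil\frac{m-1}2\rceil$ for even $i$. Then $W_k(c^*)=L_IS_{k-m}$, and $c^*$ is free in degree $k$.
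\end{lemma}

\begin{proof}
We have $|c^*|=m(k+1)-\binom m2=\dim S_k-\dim S_{k-m}$ and $W_k(c^*)\supseteq L_IS_{k-m}$. So it suffices to find one tuple with $\dim W_k(c^*)\le\dim S_{k-m}$. For $m\le2$, the tuple $c^*$ is $(k+1)$ or $(k+1,k)$, and this is clear. Let $m\ge3$ and use induction on $m$.

Fix $P_1$. For $P\in\cH\setminus L_1$, let $V_P\subseteq S_k$ be the space of forms vanishing on the divisor $c_1^*P_1+c_2^*P$ of $\cH$. Its codimension is $c_1^*+c_2^*=2k+3-m$, because $c_1^*,c_2^*\le k$ and $L_1S_{k-1}$ contains forms of each order $0,\dots,k-1$ at $P$. The map $P\mapsto V_P$ extends to a morphism from $\cH$ to a Grassmannian. Let $V$ be its value at $P_1$.

Each $V_P$ contains $L_1L_PS_{k-2}$, where $L_P$ is the tangent at $P$. Passing to the limit, $V$ contains $L_1^2S_{k-2}$, and each $h\in V$ has $v_1(h)\ge c_1^*+c_2^*\ge k+1$. By Lemma \ref{local}, $V=L_1V'$ with $L_1S_{k-2}\subseteq V'\subseteq S_{k-1}$. The restriction of $V'$ to $L_1$ is therefore a space $E$ of binary forms, of dimension
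\[
(2k+1)-(2k+3-m)=m-2.
\]

The tangent to $\cH$ at $(a:b:c)$ is $a^qX+b^qY+c^qZ=0$, so the tangents have no common point. Hence $P\mapsto L_P\cap L_1$ is a dominant map to $L_1$. Since $E$ depends only on $P_1$, we can choose a general tuple $(P_3,\dots,P_m)$ of points off $L_1$ such that no nonzero element of $E$ vanishes at all the points $L_1\cap L_j$, $3\le j\le m$.

Let $W\subseteq S_k$ be defined by $\ord_j\ge c_j^*$ for $j\ge3$, and let $L_1h'\in V\cap W$. The induction hypothesis for $m-2$ points and degree $k-1$ concerns exactly the tuple $(c_3^*,\dots,c_m^*)$, so $L_3\cdots L_m$ divides $h'$. By the choice of the points, $h'$ then vanishes on $L_1$. Thus $V\cap W\subseteq L_1^2L_3\cdots L_mS_{k-m}$. By semicontinuity, $\dim(V_P\cap W)\le\dim S_{k-m}$ for all but finitely many $P$, and we take such a point as $P_2$.
\end{proof}

\begin{theorem}\label{hermitian}
Suppose that $q=p$ or $m\le p+2$. For general $P_1,\dots,P_m\in\cH$, $k\le q-2$, and $c\in\N_0^m$,
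\[
\dim W_k(c)=w_k(c):=\max_{A\subseteq I}\bigl(\dim S_{k-\#A}-c(I\setminus A)\bigr).
\]
\end{theorem}

\begin{proof}
We use induction on $m$, the cases $m=0$ and $k<0$ being trivial. By \eqref{easy}, $\dim W_k(c)\ge w_k(c)$. Call $c$ \emph{bad} if the inequality is strict. We first show that a bad tuple satisfies
\begin{equation}\label{window}
k+3-m\le c_i\le k\quad\text{for all }i.
\end{equation}
Let $c'$ be $c$ with its $i$-th entry deleted. If $c_i>k$, then $W_k(c)=L_iW_{k-1}(c')$, which has dimension $w_{k-1}(c')\le w_k(c)$. Suppose that $c_i\le k+2-m$. The subspace $L_{I\setminus\{i\}}S_{k+1-m}$ of $W_k(c')$ contains forms with $\ord_i=0,\dots,c_i-1$. So $\dim W_k(c)=w_k(c')-c_i\le w_k(c)$. This proves \eqref{window}.

Next let $c$ be bad, and write $pj\le c_i<p(j+1)$. Note that $p(j+1)\le q\le e_i$. Let $f(t)$ and $w(t)$ be the values of $\dim W_k$ and $w_k$ when $c_i$ is replaced by $t$. For $t<q$, Lemma \ref{local} shows that $f(t)-f(t+1)$ is $1$ if $t$ is an order of the linear series cut out on $\cH$ by $W_k(c')$, and is $0$ otherwise. By Theorem \ref{padic}, on the interval $[pj,p(j+1)]$ the function $f$ first decreases with slope $-1$ and then stays constant. So
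\[
f(pj)=f(c_i)+c_i-pj\qquad\text{or}\qquad f(p(j+1))=f(c_i).
\]
Since $0\le w(t)-w(t+1)\le1$, the tuple remains bad when $c_i$ is replaced by $pj$ in the first case, or by $p(j+1)$ in the second. Treating each index in turn, we obtain a bad tuple $c$ all of whose entries are divisible by $p$.

The zero tuple is not bad, so \eqref{window} gives $k\ge p$. This is impossible if $q=p$. If $m\le p+2$, then $k\ge m-2$, and the interval in \eqref{window} contains at most one multiple of $p$. So all the $c_i$ are equal, and $c$ is comparable with the tuple $c^*$ of Lemma \ref{collision}. If $c\le c^*$, then $c$ is free. If $c\ge c^*$, then $W_k(c)=L_IS_{k-m}$. In neither case is $c$ bad, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{bound}}]
Apply Lemma \ref{flags} to $V=S_k$ and $F_i^t=\{h:\ord_i(h)\ge t\}$. Then $K_A=L_AS_{k-\#A}$, and together with Lemma \ref{box} we obtain
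\[
\max\{0,k+2-m\}^m\le\#B_k\le\#\Pi_k\le(k+1)^m.
\]
Theorem \ref{main} now gives \eqref{upper}, as well as
\[
\#G_0=\int_0^n\frac{(n-x)^{m-1}}{(m-1)!}\,x^m\,dx+O(n^{2m-1})=\frac{m!}{(2m)!}\,n^{2m}+O(n^{2m-1}).
\]
Since $g=n(n-1)/2$, this is the stated asymptotic formula. In the situation of Theorem \ref{hermitian}, each $c\in\Pi_k$ has $w_k(c)=\dim S_k-|c|$, so it is free and lies in $B_k$. As $\#B_k\le\#\Pi_k$, the two sets are equal.
\end{proof}

\section{Goppa codes supported on $(P_1,\dots,P_m)$}\label{sec7}

The boxes of pure gaps found above extend the construction of \cite[Section 6]{BC} to any number of points. Let $\xx$ and $P_1,\dots,P_m$ satisfy \eqref{curve} and be defined over a finite field, and let $D$ be a sum of other distinct rational points. Fix $a\in\N_0^m$, and put $k=n-2-|a|$ and $E=\sum_ja_jD_{\vv_j}$.

\begin{theorem}
If $k\ge m-1$ and $F=2E+\sum_i(2d_i+k+2-m)P_i$, then the minimum distance of $C_\Omega(D,F)$ is at least
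\[
\deg F-(2g-2)+m(k+2-m).
\]
For a tangent quadrilateral, with $k\ge2$ and $F=2E+k(P_1+P_2)+(k-1)(P_3+P_4)$, it is at least $\deg F-(2g-2)+4k-2$.
\end{theorem}

\begin{proof}
In the first case, $B_k$ contains the box of Lemma \ref{box}. In the second, it contains $\{1,\dots,k\}^2\times\{1,\dots,k-1\}^2$ by Theorem \ref{polygons}. By Theorem \ref{main}, the translate of either box by $\sum a_j\vv_j$ consists of pure gaps, and Theorem \ref{CT2} applies.
\end{proof}

\end{document}
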